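\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2}}

\begin{document}

\title{\bf A short proof of instantaneous extinction\\ for singular fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonforte, Segatti and V\'azquez determined when integrable data are instantly extinguished by the equation $\partial_t u+\Ds\phi(u)=0$ in $\RN$, where $0<s<1$ and $\phi(u)=-u^{-n}$ or $\phi(u)=\log u$. Their proof uses three different arguments, according to the sign of $N-2s$. We prove the theorem in its whole range from one elementary level-set estimate, and give a short proof that the range is optimal. The estimate also shows that, for bounded data, the solutions starting from $u_0+\eps$ are uniformly of order $\eps$ at positive times, and it extends non-existence from strong to very weak solutions.
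\end{abstract}

\section{Introduction}

This paper is concerned with nonnegative solutions of finite mass of
\begin{equation}\label{eq}
\partial_t u+\Ds\phi(u)=0\qquad\text{in } Q=\RN\times(0,\infty),
\end{equation}
where $N\ge1$, $0<s<1$, the operator $\Ds$ has Fourier symbol $|\xi|^{2s}$, and
\begin{equation}\label{phi}
\phi(u)=-u^{-n}\quad\text{if } n>0,\qquad\qquad \phi(u)=\log u\quad\text{if } n=0 .
\end{equation}
Thus $\phi$ is increasing and concave, and $\phi(0+)=-\infty$. Diffusion at low densities can then be fast enough to carry all the mass to infinity in zero time.

\medskip

\noindent{\sc Earlier work.} For $s=1$ this phenomenon was established by V\'azquez \cite{V92}, who raised the initial datum by $\eps>0$ and showed that the resulting solutions collapse as $\eps\to0$. The fractional theorem is due to Bonforte, Segatti and V\'azquez \cite{BSV}, and the existence theory for the complementary exponents to V\'azquez \cite{V16}.

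The proof in \cite{BSV}, the only one we know of, integrates the equation in time and inverts $\Ds$. It therefore depends on the shape of the Green function. For $N>2s$ it uses the Riesz potential. For $N<2s$ it uses differences of the growing kernel $|x|^{2s-1}$ and argues by contradiction. The case $N=2s$ is reached by letting $s\searrow1/2$, which requires a theorem on the continuous dependence of solutions on $s$.

\medskip

\noindent{\sc The present proof.} We do not invert the operator. Instead we run the fractional heat flow for a finite time, chosen according to the measure of a level set. This bounds the measure of each level set from below, and integrating over the levels gives the theorem. The only facts needed about the heat kernel $p_r$ are that it is a probability density and that $p_r\le\kappa r^{-N/2s}$. These hold for all $N$ and $s$, so the three regimes need not be distinguished.

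Several ideas are borrowed. The integration in time, its combination with the B\'enilan--Crandall inequality \cite{BC}, and the reduction to bounded data are as in \cite{BSV}. Our integration over the levels corresponds to their observation, for $N<2s$, that a nontrivial limit would have a non-integrable tail. Bounds for a subsolution in terms of the measure of a set go back at least to Stampacchia \cite{Sta}; see \cite{BL,Ste} for related bounds obtained from heat kernels. Mean value inequalities for the time integral of $\phi(u)$ were used to prove uniqueness for positive powers by Herrero and Pierre \cite{HP}, and recently in the fractional setting in \cite{BPQ}. The optimality proof follows the plan of \cite[Section 3]{V16}, with a different profile. No result of \cite{BSV} or \cite{V16} is used.

\section{Limit solutions and main results}

Let $u_0\in L^1_+(\RN)$. For $\eps>0$, let $u_\eps\ge\eps$ be the solution of the non-singular problem
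\begin{equation}\label{approx}
\partial_t u_\eps+\Ds\phi(u_\eps)=0\quad\text{in }Q,\qquad u_\eps(\cdot,0)=u_0+\eps .
\end{equation}
These functions decrease as $\eps\searrow0$ (see Section \ref{sec.approx}), and $\bar u=\lim_{\eps\to0}u_\eps$ is called the {\sl limit solution}. The relevant condition on the exponents is
\begin{equation}\label{range}
N(1+n)\ge 2s,\qquad\text{with strict inequality if } n=0 .
\end{equation}
It always holds for $N\ge2$. For $N=1$ it fails exactly when $1/2<s<1$ and $0\le n<2s-1$, or when $s=1/2$ and $n=0$. Hence the next two statements contain Theorems 2.1 and 2.2 of \cite{BSV}.

\begin{theor}\label{th.main}
Assume \eqref{range} and let $u_0\in L^1_+(\RN)$. Then $\bar u\equiv0$ in $Q$. More precisely, the following holds for every $\tau>0$.

\smallskip
\noindent{\rm(a)} If $u_0$ is bounded, there is $C=C(N,s,n,\tau,\|u_0\|_1,\|u_0\|_\infty)$ such that
\begin{equation}\label{rate}
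\eps\le u_\eps(x,t)\le C\eps\qquad\text{for all } x\in\RN,\ t\ge\tau,\ 0<\eps\le1 .
\end{equation}

\noindent{\rm(b)} In general, for every ball $B$ we have $u_\eps(t)\to0$ in $L^1(B)$, uniformly in $t\ge\tau$, and $u_\eps\to0$ in $L^1(B\times(0,T))$ for every $T<\infty$.
\end{theor}

\begin{theor}\label{th.opt}
If \eqref{range} fails and $u_0\in L^1_+(\R)$ is not zero, then $\bar u(t)\not\equiv0$ for all small $t>0$.
\end{theor}

We turn to solutions that are not defined by approximation. Write
\[
L^1_s=L^1\big(\RN,(1+|x|)^{-N-2s}\dd x\big).
\]
For $w\in L^1_s$, the distribution $\Ds w$ is defined by $\psi\mapsto\int w\,\Ds\psi$, $\psi\in C_c^\infty(\RN)$. Equations and inequalities involving $\Ds$ are understood in this sense.

\begin{defn}\label{def.sol}
Let $u>0$ a.e.\ in $\RN\times(0,T)$. We call $u$ a {\sl very weak solution} of \eqref{eq} if $u\in L^1_{loc}(0,T;L^1(\RN))$, $\phi(u)\in L^1_{loc}(0,T;L^1_s)$, and the equation holds in distributions. We call it a {\sl strong solution} if for a.e.\ $t$ we have $u(t),\partial_tu(t)\in L^1(\RN)$, $\phi(u(t))\in L^1_s$, and $\Ds\phi(u(t))=-\partial_tu(t)$.
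\end{defn}

The strong solutions of \cite[Definition 2.1]{BSV} are included. They satisfy $\phi(u(t))\in\dot H^s$, and a function with finite Gagliardo seminorm lies in $L^1_s$ by the Cauchy--Schwarz inequality.

\begin{theor}\label{th.nonex}
Under \eqref{range}, equation \eqref{eq} has no strong solution and no very weak solution on any interval $(0,T)$. If \eqref{range} fails, it has a very weak solution for some $T>0$.
\end{theor}

\noindent\textbf{Remarks.} (i) The rate in \eqref{rate} is not stated in \cite{BSV}. The lower bound shows that it is sharp.

\noindent(ii) For strong solutions of finite energy, non-existence is \cite[Theorem 2.3]{BSV}. Very weak solutions are not covered there.

\medskip

\noindent{\sc Outline.} Section \ref{sec.approx} collects standard facts about problem \eqref{approx}. Section \ref{sec.main} contains the level-set estimate and the proof of Theorem \ref{th.main}. Theorems \ref{th.opt} and \ref{th.nonex} are proved in Sections \ref{sec.1D} and \ref{sec.gen}.

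\section{The approximate solutions}\label{sec.approx}

\noindent{\bf Existence and basic bounds.} We quote the following from the theory of non-singular equations. Let $\varphi\in C^\infty(\R)$, with $\varphi(0)=0$ and $\varphi'>0$, and let $0\le u_0\in L^1\cap L^\infty$. Then the problem $\partial_tv+\Ds\varphi(v)=0$, $v(0)=u_0$, has a unique bounded, integrable distributional solution $v\in C([0,\infty);L^1_{loc})$. It is smooth for $t>0$ and satisfies $0\le v\le\|u_0\|_\infty$ and $\|v(t)\|_1\le\|u_0\|_1$. The map $u_0\mapsto v(t)$ is an order-preserving contraction in $L^1$. See \cite[Theorems 2.8 and 2.10]{DEJ} and, for smoothness, \cite[Theorem 1.2 and Section 8]{VPQR}.

We take $\varphi(v)=\phi(v+\eps)-\phi(\eps)$ for $v\ge0$ and set $u_\eps=v+\eps$. Thus, for bounded data,
\begin{equation}\label{basic}
\eps\le u_\eps\le\|u_0\|_\infty+\eps,\qquad \int_{\RN}\big(u_\eps(t)-\eps\big)\dd x\le\|u_0\|_1 .
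\end{equation}
For general $u_0\in L^1_+$, the solution $u_\eps$ is obtained by extending the contraction by continuity.

\medskip

\noindent{\bf Comparison.} The rest of this section is also standard, and we include the proofs for completeness. Kato's inequality says that, for $w\in L^1_s$ and $f\in L^1_{loc}$,
\begin{equation}\label{kato}
\Ds w\le f\quad\Longrightarrow\quad\Ds w_+\le\mathbf 1_{\{w>0\}}f .
\end{equation}
Indeed, let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,0]$ and $\eta'\le1$. For smooth $w$, the singular integral formula for $\Ds$ gives $\Ds\eta(w)\le\eta'(w)\Ds w$, as in \cite{CC}. By mollification, $\Ds\eta(w)\le\eta'(w)f$ in general. Now let $\eta'\nearrow\mathbf 1_{(0,\infty)}$.

\begin{lemma}\label{lem.comp}
Let $u_0$ be bounded. Let $0<z\in C([0,T);L^1_{loc})$, with $z$ and $\partial_tz$ continuous for $t>0$. Assume that $\phi(z(t))\in L^1_s$ and $\partial_tz+\Ds\phi(z)\le0$ for each $t\in(0,T)$, and that $\sup_t\int(z(t)-\eps)_+<\infty$. Then
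\[
\int_{\RN}\big(z(t)-u_\eps(t)\big)_+\dd x\le\int_{\RN}\big(z(0)-u_0-\eps\big)_+\dd x,\qquad 0<t<T.
\]
\end{lemma}

\begin{proof}
The function $w=\phi(z)-\phi(u_\eps)$ has the sign of $z-u_\eps$, so \eqref{kato} gives $\partial_t(z-u_\eps)_++\Ds w_+\le0$. Test with $\psi(x/R)$, where $\psi$ is a smooth cutoff equal to $1$ near the origin, and integrate over $(0,t)$. Since $w_+\le\phi'(\eps)(z-\eps)_+$, the nonlocal term is $O(R^{-2s})$. Let $R\to\infty$.
\end{proof}

\noindent$\bullet$ {\sl Monotonicity in $\eps$.} Taking $z=u_{\eps'}$ with $\eps'<\eps$ gives $u_{\eps'}\le u_\eps$. This extends to unbounded data by density, so $\bar u$ is well defined.

\smallskip

\noindent$\bullet$ {\sl The B\'enilan--Crandall inequality.} Let $u_0$ be bounded and $0<\theta\le1$. The function $z(x,t)=\theta^{1/(1+n)}u_\eps(x,t/\theta)$ solves \eqref{eq} and starts below $u_0+\eps$. Hence $z\le u_\eps$, that is,
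\begin{equation}\label{BC}
u_\eps(x,\theta t)\ge\theta^{1/(1+n)}\,u_\eps(x,t).
\end{equation}

\section{Proof of instantaneous extinction}\label{sec.main}

\subsection{A level-set estimate}

Put $\beta=N/2s$, and let $p_r$ be the fractional heat kernel, whose Fourier transform is $e^{-r|\xi|^{2s}}$. It is a probability density \cite{BG}, and Fourier inversion gives $p_r\le\kappa r^{-\beta}$ with $\kappa=\kappa(N,s)$.

\begin{prop}\label{prop.key}
Assume \eqref{range}. Let $0\le f\in L^1(\RN)\cap L^\infty(\RN)$, and let $U$ satisfy
\[
0<\eps\le U\le A,\qquad \int_{\RN}(U-\eps)\dd x\le M,\qquad \Ds\phi(U)\le f .
\]
Then $U\le C\eps$ a.e., where $C$ depends only on $N,s,n,A,M,\|f\|_1$ and $\|f\|_\infty$.
\end{prop}

\begin{proof}
Let $\Phi=\phi(U)$, $a=\operatorname{ess\,sup}U$ and $\mu(k)=|\{U>k\}|$. We may assume that $a>\eps$. Note that $\int_\eps^\infty\mu(k)\dd k\le M$, so $\mu(k)$ is finite for $k>\eps$.

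\step{1}{A mean value inequality.} For $R\ge1$ let $K=\int_0^Rp_r\dd r$, a nonnegative integrable function. Taking Fourier transforms, $K*\Ds\psi=\psi-p_R*\psi$ for every $\psi\in C_c^\infty$. If $\psi\ge0$, then $\Phi*\Ds\psi\le f*\psi$ by hypothesis. We convolve this with $K$, which is legitimate because $\Phi$ is bounded and $\Ds\psi\in L^1$, and let $\psi$ tend to the Dirac mass. The result is $\Phi-p_R*\Phi\le K*f$ a.e. Moreover,
\[
K*f\le\|f\|_\infty+\kappa\|f\|_1\int_1^Rr^{-\beta}\dd r .
\]
By \eqref{range}, either $n=0$ and $\beta>1$, or $n>0$ and $-\beta\le\beta n-1$. In both cases the last integral is at most a constant times $R^{\beta n}$. Therefore
\begin{equation}\label{mean}
\Phi\le p_R*\Phi+C_0R^{\beta n}\qquad\text{a.e., for every } R\ge1 .
\end{equation}

\step{2}{Choice of $R$.} Fix $\eps<k<a$ and take $R^\beta=1+2\kappa\mu(k)$. Then $p_R*\mathbf 1_{\{U>k\}}\le\kappa R^{-\beta}\mu(k)\le\frac12$, so that $p_R*\Phi\le\frac12\phi(a)+\frac12\phi(k)$. Taking the essential supremum in \eqref{mean}, we obtain
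\begin{equation}\label{level}
\phi(a)-\phi(k)\le2C_0\big(1+2\kappa\mu(k)\big)^n .
\end{equation}

\step{3}{Integration over the levels.} If $n=0$, letting $k\searrow\eps$ gives $a\le e^{2C_0}\eps$. If $n>0$ we may assume that $a>2\eps$. For $\eps<k<a/2$ the left-hand side of \eqref{level} is at least $(1-2^{-n})k^{-n}$, whence
\[
\frac1k\le C_1\big(1+2\kappa\mu(k)\big),\qquad C_1=\Big(\frac{2C_0}{1-2^{-n}}\Big)^{1/n}.
\]
Integrating over these $k$ gives $\log\dfrac a{2\eps}\le C_1(A+2\kappa M)$.
\end{proof}

\subsection{Proof of Theorem \ref{th.main}}

\step{1}{Bounded data.} Fix $t\ge\tau$ and $0<\eps\le1$, and define $U$ by
\[
\phi(U(x))=\int_0^1\phi\big(u_\eps(x,\theta t)\big)\dd\theta .
\]
By \eqref{basic}, $\eps\le U\le\|u_0\|_\infty+1$. Since $\phi$ is concave, Jensen's inequality gives $U\le\int_0^1u_\eps(\theta t)\dd\theta$, and so $\int(U-\eps)\le\|u_0\|_1$. Integrating \eqref{approx} over $(0,t)$,
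\[
\Ds\phi(U)=\frac{u_0+\eps-u_\eps(t)}t\le\frac{u_0}\tau .
\]
Proposition \ref{prop.key} now yields $U\le C\eps$, with $C$ independent of $t$ and $\eps$. On the other hand, by \eqref{BC},
\[
\phi(U)\ge\int_0^1\phi\big(\theta^{1/(1+n)}u_\eps(t)\big)\dd\theta=\phi\big(u_\eps(t)/c_n\big),
\]
where $c_n=(1+n)^{1/n}$ for $n>0$ and $c_0=e$. Hence $u_\eps(t)\le c_nU\le c_nC\eps$ a.e., and the bound on $u_\eps(t)$ holds everywhere by continuity. This proves (a).

\step{2}{Integrable data.} Apply (a) to $\min\{u_0,j\}$, and call the constant $C_j$. By the $L^1$ contraction,
\[
\sup_{t\ge\tau}\int_Bu_\eps(t)\dd x\le C_j\,\eps\,|B|+\|(u_0-j)_+\|_1 .
\]
Let $\eps\to0$ and then $j\to\infty$. Finally, $\int_Bu_\eps(t)\le\|u_0\|_1+\eps|B|$ for all $t$, so the convergence in $L^1(B\times(0,T))$ follows by dominated convergence. \qed

\section{Nontrivial limits in one dimension}\label{sec.1D}

We prove Theorem \ref{th.opt}. Suppose that \eqref{range} fails, so that $N=1$ and $s\ge1/2$. Put $E(x)=|x|^{2s-1}$ if $s>1/2$, and $E(x)=\log|x|$ if $s=1/2$. It is classical that $\Ds E=-\gamma\delta_0$ with $\gamma=\gamma(s)>0$; see \cite[Theorem 2.3]{Bu}.

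\step{1}{An integrable subsolution.} Take a probability density $\rho\in C_c^\infty(\R)$ and define $F$ by
\[
\phi(F)=-2E*\rho,\qquad\text{so that}\qquad\Ds\phi(F)=2\gamma\rho .
\]
This defines a smooth positive function, since $n>0$ forces $s>1/2$ and hence $E*\rho>0$. As $|x|\to\infty$ we have $\phi(F)=-2E+o(1)$. So $F$ is asymptotic to a multiple of
\[
|x|^{-(2s-1)/n}\ \ (0<n<2s-1),\qquad e^{-2|x|^{2s-1}}\ \ (n=0,\ s>\tfrac12),\qquad|x|^{-2}\ \ (n=0,\ s=\tfrac12),
\]
and in each case it is bounded and integrable. Since $\rho$ has compact support, $2\gamma\rho\le\Lambda F$ for some $\Lambda>0$. Set
\[
z(x,t)=H(t)F(x),\qquad H(t)=(1-t/T)^{1/(1+n)},\qquad T=\frac1{(1+n)\Lambda}.
\]
Then $H'=-\Lambda H^{-n}$, and $\partial_tz+\Ds\phi(z)=H^{-n}(2\gamma\rho-\Lambda F)\le0$ for $0<t<T$.

\step{2}{Comparison.} Replacing $u_0$ by $\min\{u_0,1\}$ can only decrease $\bar u$, so we may assume that $u_0$ is bounded. Lemma \ref{lem.comp} and monotone convergence give
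\[
\int_\R\big(H(t)F-\bar u(t)\big)_+\dd x\le\int_\R(F-u_0)_+\dd x<\int_\R F\dd x ,
\]
where the last inequality is strict because $F>0$ and $u_0\not\equiv0$. If $\bar u(t)\equiv0$, the left-hand side equals $H(t)\int F$. This is impossible for small $t$, since $H(t)\to1$. \qed

\section{Non-existence of strong and very weak solutions}\label{sec.gen}

We first let $\eps\to0$ in Proposition \ref{prop.key}.

\begin{cor}\label{cor}
Under \eqref{range}, there is no $U\in L^1(\RN)$, positive a.e., such that $\phi(U)\in L^1_s$ and $\Ds\phi(U)\le f$ for some $f\in L^1(\RN)$.
\end{cor}

\begin{proof}
Given such a $U$, take a probability density $\rho\in C_c^\infty(\RN)$ and define $V>0$ by $\phi(V)=\rho*\phi(U)$. By Jensen's inequality, $V\le\rho*U\in L^1\cap L^\infty$. Also $\Ds\phi(V)\le\rho*|f|\in L^1\cap L^\infty$. By \eqref{kato} with $w=\phi(V)-\phi(\eps)$, the function $\max\{V,\eps\}$ satisfies the same differential inequality. Proposition \ref{prop.key} gives $\max\{V,\eps\}\le C\eps$ for all $0<\eps\le1$, which contradicts $V>0$.
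\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nonex}]
Assume \eqref{range}. If $u$ is a strong solution, then $U=u(t)$ contradicts Corollary \ref{cor} for a.e.\ $t$. If $u$ is a very weak solution, take a probability density $\zeta\in C_c^\infty(0,T)$ and define $U>0$ by $\phi(U)=\int\zeta(t)\phi(u(t))\dd t\in L^1_s$. Jensen's inequality and the equation give
\[
U\le\int_0^T\zeta(t)u(t)\dd t\in L^1(\RN),\qquad\Ds\phi(U)=\int_0^T\zeta'(t)u(t)\dd t\in L^1(\RN),
\]
and this again contradicts the corollary.

If \eqref{range} fails, take $F$, $z$, $T$ as in Section \ref{sec.1D}, and $u_0=F$. By Lemma \ref{lem.comp} and \eqref{basic}, $z\le u_\eps\le\|F\|_\infty+1$ for $t<T$ and $\eps\le1$. By dominated convergence, $\phi(u_\eps)\to\phi(\bar u)$ in $L^1_{loc}(0,T;L^1_s)$. By Fatou's lemma, $\|\bar u(t)\|_1\le\|F\|_1$. Hence $\bar u$ is a very weak solution on $(0,T)$.
\end{proof}

\section{Comments}

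\noindent$\bullet$ Corollary \ref{cor} applies directly to the elliptic equation $u+\Ds\phi(u)=f$ studied in \cite[Section 9]{BSV}. Under \eqref{range} it has no integrable solution for any $f\in L^1(\RN)$.

\smallskip

\noindent$\bullet$ The existence part of Theorem \ref{th.nonex} cannot be stated for solutions of finite energy. If $N=1$ and $s>1/2$, a function in $\dot H^s$ grows at most like $|x|^{s-1/2}$. So $\phi(u)\in\dot H^s$ is incompatible with $u\in L^1$ already for $n\ge s-1/2$.

\smallskip

\noindent$\bullet$ We have not revisited the extensions in \cite{BSV} to more general nonlinearities and to Dirichlet problems, which are deduced there from the main theorem by comparison.

\end{document}
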